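\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{phys}{Physical interpretation}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\IM}{\operatorname{Im}}

\title{Feynman checkers in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feynman looked for an analogue of his checkers rule in three space dimensions and one time dimension. We study two rules, with scalar weights depending only on pairs of consecutive moves, and prove that they reproduce the retarded and the Feynman propagator of the massive Dirac equation. The convergence is pointwise off the light cone and distributional across it, with an error linear in the lattice step. All moves can be taken lightlike. Antiparticles are described by a ratio of sums over loops, with an imaginary mass that depends on the momentum. We also prove that unitary Dirac walks of finite range never have such a pointwise limit, and that the tetrahedral model of Foster and Jacobson does.
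\end{abstract}

\tableofcontents

\section{Introduction}

This paper extends Feynman checkers, with and without antiparticles, to four-dimensional spacetime (see Definitions~\ref{def-checkers} and~\ref{def-anti}). A checker moves on a cubic lattice, and each pair of consecutive moves contributes an explicit complex factor. The resulting sums tend to the retarded and the Feynman propagator in the same pointwise sense as in two dimensions (see Theorems~\ref{th-ret} and~\ref{th-F}).

Our lattice models do not conserve probability exactly. This has a reason: in four dimensions a unitary Dirac walk cannot converge pointwise (see Theorem~\ref{th-nogo}). Both positive results come from one criterion for real-time lattice equations (see Theorem~\ref{th-criterion}).

\subsection{Background}

Feynman's model of an electron on a line appeared in \cite{FH}. In his Nobel lecture \cite{Nobel} he recalled trying, without success, to find a simple path amplitude in three space dimensions. M.~Skopenkov and A.~Ustinov list this among the long-standing open problems of the subject \cite[\S1.2]{SU22}. Simplicity is a matter of taste, but agreement with the continuum theory is a mathematical question. In two dimensions the path sum converges to the retarded propagator at each point off the light cone \cite[Theorem~5]{SU22}. We ask for the same in four dimensions.

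The closest earlier work is by T.~Jacobson \cite{J} and B.~Foster--T.~Jacobson \cite{FJ}. They weight a path by the overlaps of consecutive spin states, and we borrow this idea. (According to \cite{FJ}, Jacobson's dissertation contains a cubic-lattice version, so we claim no novelty for the case $h=3$ of Definition~\ref{def-checkers}.) The checker of \cite{FJ} moves three times faster than light; it is explained there that lightlike moves, all directed to the future, would violate the Courant condition. The continuum limit in \cite{FJ} is computed for zero mass, without error estimates, and only the retarded propagator is treated.

Another approach uses unitary quantum walks \cite{BB,ANF,GS}; see also \cite{HHHY}. P.~Arrighi, V.~Nesme, and M.~Forets \cite{ANF} proved convergence in Sobolev norms for sufficiently regular initial data. This does not give the values of the propagator, which comes from a point source. Theorem~\ref{th-nogo} shows that the normalized values are in fact unbounded. The recent uniform asymptotic formulae of \cite{KDSU} concern one space dimension. We know of no earlier four-dimensional checkers model with a proof of pointwise convergence.

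Antiparticles were added to the planar model by Skopenkov and Ustinov \cite{SU24}, whose key idea we follow. They give the mass an imaginary part, placed so that the lattice Dirac equation has a unique square-summable solution, and they read this solution as a ratio of sums over loops. They remove the imaginary part \emph{before} the continuum limit and return to a unitary evolution. In four dimensions we keep it instead, and let it grow with the momentum. In the language of lattice gauge theory, it is a Wilson term \cite{W} with a non-real coefficient. It selects the Feynman propagator, and it also damps the short waves that would spoil the pointwise limit.

\subsection{Organization of the paper}

The models and the main results are in \S\ref{sec-statements}, the general criterion is in \S\ref{sec-general}, and the proofs are in \S\ref{sec-proofs}. Appendix~\ref{app} treats the model of \cite{FJ} by a different method. Remarks and physical interpretations are not used in the proofs.

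\section{Four-dimensional checkers: statements}\label{sec-statements}

\subsection{Construction outline}

We pass from two dimensions to four as follows.
\begin{description}
\item[Step 1:] the checker gets a spin pointing along a coordinate axis, and moves either along its spin or against it; each change of the spin costs the overlap of the two spin states.
\item[Step 2:] averaging over the spin slows propagation down by a factor of $3$; we compensate either by faster moves or by allowing moves backward in time.
\item[Step 3:] for antiparticles, we choose the weights so that the mass acquires an imaginary part quadratic in small momenta.
\item[Step 4:] for antiparticles, we sum over loop configurations on a large torus, as in \cite{SU24}.
\end{description}

\subsection{Continuum propagators}

We write $X=(t,x)\in\R^4$ for points and $k=(\omega,p)\in\R^4$ for momenta. We put $\langle k,X\rangle:=p\cdot x-\omega t$ and extend this form bilinearly to $\mathbb{C}^4$. The dot product and $|\cdot|$ are Euclidean. The \emph{light cone} is the set $|t|=|x|$. Fix a \emph{mass} $m>0$. With the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, put
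$$
\alpha_j:=\sigma_3\otimes\sigma_j,\qquad \beta:=\sigma_1\otimes 1,\qquad H:=-i\alpha\cdot\nabla+m\beta.
$$
Define the tempered distributions
\begin{equation}\label{eq-g}
g^{\ret}:=\lim_{\delta\searrow0}\int\frac{e^{i\langle k,X\rangle}}{m^2+\langle k,k\rangle-i\delta\omega}\frac{dk}{(2\pi)^4},
\qquad
g^{F}:=\lim_{\delta\searrow0}\int\frac{e^{i\langle k,X\rangle}}{m^2+\langle k,k\rangle-i\delta}\frac{dk}{(2\pi)^4}.
\end{equation}
The \emph{retarded} and the \emph{Feynman propagator} are $G^{\ret}:=(\partial_t-iH)g^{\ret}$ and $G^F:=(\partial_t-iH)g^F$. Both solve the Dirac equation $(\partial_t+iH)G=\delta(X)$. Off the light cone they are smooth, and with $s:=\sqrt{|t^2-|x|^2|}$ one has the classical formulae (cf.~\cite{BS})
$$
g^{\ret}=\begin{cases}-\dfrac{mJ_1(ms)}{4\pi s},&t>|x|,\\[2mm] 0,&t<|x|;\end{cases}
\qquad
g^{F}=\begin{cases}-\dfrac{m(J_1(ms)-iY_1(ms))}{8\pi s},&|t|>|x|,\\[2mm] \dfrac{imK_1(ms)}{4\pi^2 s},&|t|<|x|.\end{cases}
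$$

\begin{definition}\label{def-conv}
Let $\LL\subset\R^4$ be a lattice of covolume $V$, let $F_\eps$ be functions on $\eps\LL$, and let $F$ be a distribution that is smooth off the light cone. We write $F_\eps\Rightarrow F$ if, as $\eps\to0$,
\begin{itemize}
\item[(a)] $F_\eps(X)=F(X)+O(\eps)$ uniformly on each compact set disjoint from the light cone;
\item[(b)] $V\eps^4\sum_{X\in\eps\LL}\varphi(X)F_\eps(X)=\int\varphi F+O(\eps)$ for each $\varphi\in C_c^\infty(\R^4)$.
\end{itemize}
\end{definition}

Condition (b) includes the singular part of $F$ on the cone. The implied constants may depend on the compact set, on $\varphi$, and on the fixed parameters such as $m$.

\subsection{Checkers}

\begin{definition}\label{def-board}
Fix a \emph{lattice step} $\eps>0$ and a \emph{speed} $0<h\le3$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis of $\R^3$. A \emph{move} is a triple $(a,\eta,\tau)$ of a \emph{spin} $a\in\{\pm\mathbf e_1,\pm\mathbf e_2,\pm\mathbf e_3\}$, a \emph{helicity} $\eta=\pm1$, and a \emph{time direction} $\tau=\pm1$. It shifts the checker by $\eps(\tau,h\eta a)$. These vectors generate the lattice $\eps\LL_h$, where
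$$
\LL_h:=\{(n_0,hn_1,hn_2,hn_3): n_j\in\Z,\ n_0+n_1+n_2+n_3\text{ is even}\}
$$
has covolume $2h^3$. An \emph{edge} is a move together with a starting point in $\eps\LL_h$. A \emph{node} is a pair of edges $(e,f)$ such that $f$ starts where $e$ ends. A \emph{path} is a nonempty finite sequence of edges in which each two consecutive ones form a node. Given weights of nodes, the \emph{arrow} of a path is the product of the weights of its nodes (an empty product is $1$). Introduce the columns
$$
u_{\mathbf e_3}:=\binom10,\quad u_{-\mathbf e_3}:=\binom01,\quad u_{\pm\mathbf e_1}:=\frac1{\sqrt2}\binom1{\pm1},\quad u_{\pm\mathbf e_2}:=\frac1{\sqrt2}\binom1{\pm i}.
$$
\end{definition}

The overlap $u_{a'}^*u_a$ equals $1$ for $a'=a$ and $0$ for $a'=-a$. Otherwise it is an eighth root of unity divided by $\sqrt2$. Throughout, $(a,\eta,\tau)$ is the move of an edge $e$, and $(a',\eta',\tau')$ is the move of an edge $f$.

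\begin{definition}\label{def-checkers}
Put $\nu:=hm\eps/3$. Give a node $(e,f)$ the weight
$$
w^{\ret}(e,f):=u_{a'}^*u_a\cdot\frac{3+h\tau'}{18\,(1+\nu^2)}\cdot
\begin{cases}1,&\text{if }\eta'=\eta,\\ -i\nu,&\text{if }\eta'=-\eta.\end{cases}
$$
For any edges $e,f$, let $A^{\ret}_n(e\to f)$ be the sum of the arrows of all paths of $n$ edges that begin with $e$ and end with $f$. Put $A^{\ret}(e\to f):=\sum_{n\ge1}A^{\ret}_n(e\to f)$.
\end{definition}

For $h=3$ a move to the past has weight zero, so the checker advances in time and the sum is finite. The weight is then Feynman's factor $-im\eps$ for each reversal of helicity, times the overlap and a normalization. For $h=1$ \emph{every move is lightlike}, and a move to the past has half the weight of a move to the future.

\begin{example}
For $h=3$, four moves to the future with equal helicities and spins $\mathbf e_1,\mathbf e_2,\mathbf e_3,\mathbf e_1$ form a path with the arrow $(1-i)/(108(1+m^2\eps^2)^3)$.
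\end{example}

Put $\psi_e:=u_{\eta\mathbf e_3}\otimes u_a$. These columns span $\mathbb{C}^4$, so the next theorem recovers the whole propagator.

\begin{theorem}[Continuum limit of checkers]\label{th-ret}
The series in Definition~\ref{def-checkers} converges. Fix $m>0$, $0<h\le3$, and two moves. Let $e$ be the edge with the first move ending at the origin, and let $f$ be the edge with the second move starting at $X\in\eps\LL_h$. Then, as functions of $X$,
$$
\eps^{-3}A^{\ret}(e\to f)\ \Rightarrow\ \frac{h^2(3+h\tau')}{3}\,\psi_f^*\,G^{\ret}(X)\,\psi_e .
$$
\end{theorem}

\subsection{Anticheckers}

\begin{definition}\label{def-anti}
Take $h=1$, so that all moves are lightlike. Give a node $(e,f)$ the weight
$$
w^F(e,f):=\frac{u_{a'}^*u_a}{6\,(5-3i+2m\eps)}\cdot
\begin{cases}
5-3i,&\text{if }\tau'=\tau,\ \eta'=\eta,\\
-2i,&\text{if }\tau'=\tau,\ \eta'=-\eta,\\
-6\eta,&\text{if }\tau'=-\tau,\ \eta'=\eta,\\
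(5+3i)\eta,&\text{if }\tau'=-\tau,\ \eta'=-\eta.
\end{cases}
$$
For a positive integer $T$, replace the lattice by the torus $\eps\LL_1/2T\eps\Z^4$. A \emph{loop} is a cyclic sequence of distinct edges in which each two consecutive ones form a node. Its arrow is \emph{minus} the product of the weights of these nodes. A \emph{loop configuration} is a set of loops without common edges, possibly empty. A \emph{configuration from $e$ to $f$} consists of a path from $e$ to $f$ without repeated edges and a loop configuration having no edges in common with the path. The arrow $A(S)$ of a configuration $S$ is the product of the arrows of its members. Put
\begin{equation}\label{eq-ratio}
A^F(e\to f):=\lim_{T\to\infty}\ \frac{\sum_{\text{configurations $S$ from $e$ to $f$}}A(S)}{\sum_{\text{loop configurations $S$}}A(S)}.
\end{equation}
\end{definition}

\begin{theorem}[Existence and the lattice Dirac equation]\label{th-exist}
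For all $m,\eps>0$, the denominator in~\eqref{eq-ratio} is nonzero for each $T$, and the limit exists. For each edge $e$, the function $f\mapsto A^F(e\to f)$ is the only square-summable solution of
$$
A(f)=\delta_{ef}+\sum_{e':\ (e',f)\text{ is a node}}A(e')\,w^F(e',f).
$$
\end{theorem}

To state the limit, put $\gamma_e:=\sigma_2^{(1-\tau)/2}\sigma_1^{(1-\eta)/2}$ and
$$
\xi_e:=\gamma_e\binom{1+i}{1}\otimes u_a,\qquad \zeta_e:=\big((-4i,\ 1+i)\,\gamma_e^{-1}\big)\otimes u_a^*.
$$
The columns $\xi_e$ span $\mathbb{C}^4$, and the rows $\zeta_e$ span its dual.

\begin{theorem}[Continuum limit of anticheckers]\label{th-F}
For $m>0$, $h=1$, and $e,f$ as in Theorem~\ref{th-ret},
$$
\eps^{-3}A^F(e\to f)\ \Rightarrow\ \frac i6\,\zeta_f\,G^F(X)\,\beta\,\xi_e .
$$
\end{theorem}

\begin{phys}
A wave of fixed momentum $(\omega,p)$ sees a mass with the imaginary part $-\eps(3\omega^2+|p|^2)/4+O(\eps^3)$; see~\eqref{eq-DF}. This plays the role of the small imaginary mass of \cite{SU24}. It disappears in the continuum limit by itself, while for momenta of order $1/\eps$ it is of order $1/\eps$. The limit contains a single Dirac particle, so there is no fermion doubling.
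\end{phys}

\subsection{Unitary walks}

Feynman's planar model conserves probability. In three space dimensions, this property rules out a pointwise limit for a wide class of walks.

\begin{theorem}[No pointwise limit for unitary walks]\label{th-nogo}
Let $\mathbb M\subset\R^3$ be a lattice. For $0\le\mu\le1$ let
$$U_\mu(p)=\sum_{y\in\mathbb M}U_{\mu,y}\,e^{-ip\cdot y}$$
be a unitary matrix for each $p\in\R^3$. Assume that the sum is over a finite set independent of $\mu$, and that $U_{\mu,y}=U_{0,y}+O(\mu)$. Assume also that the eigenvalues of $U_0(p)$ tending to $1$ as $p\to0$ have the form $\exp(\pm i|p|+o(|p|))$, and that both signs occur for each small $p$.

Then there is a closed ball $B\subset\R^3$, disjoint from the unit sphere, with the following property. Fix $m,t>0$, put $\eps:=t/n$, and let $K_n(y)$ be the coefficient of $e^{-ip\cdot y}$ in $U_{m\eps}(p)^n$. Then for some $c>0$ and all large integers $n$,
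$$
\max_{y\in\mathbb M\cap nB}\ \eps^{-3}\|K_n(y)\|\ \ge\ c\,\eps^{-3/2}.
$$
\end{theorem}

The points $(t,\eps y)$ in question lie in the compact set $\{t\}\times tB$, which misses the light cone. So condition (a) of Definition~\ref{def-conv} fails. The assumption on the eigenvalues holds whenever $U_0(p)=1-i\alpha\cdot p+O(|p|^2)$ in some basis, as for the walk of \cite{ANF}.

\section{Generalization to other lattice equations}\label{sec-general}

\subsection{A consistency criterion}

Let $\LL\subset\R^4$ be a lattice of covolume $V$, and put $\LL^*:=\{k:\langle k,\LL\rangle\subset2\pi\Z\}$. A \emph{symbol} is a finite sum $\cD(k,\mu)=\sum_{d\in\LL}\cD_d(\mu)e^{-i\langle k,d\rangle}$ of square matrices polynomial in $\mu$. If it is invertible for all real $k$, then its \emph{Green function} is
\begin{equation}\label{eq-green}
\cG(X,\mu):=\frac{V}{(2\pi)^4}\int_{\R^4/\LL^*}e^{i\langle k,X\rangle}\,\cD(k,\mu)^{-1}\,dk,\qquad X\in\LL.
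\end{equation}

\begin{theorem}[Consistency criterion]\label{th-criterion}
Let a symbol $\cD$ satisfy the following conditions.
\begin{enumerate}
\item It is invertible for all real $k$ and $\mu\ge0$, except when $\mu=0$ and $k\in\LL^*$.
\item Near the origin of $\mathbb{C}^5$ there are a holomorphic matrix function $N$ and a holomorphic scalar function $Q$ such that $\cD N=Q\cdot 1$ and
$$
Q=\mu^2+\langle k,k\rangle+O(|k|^3+|\mu|^3),\qquad N=N_0(\omega,p,\mu)+O(|k|^2+|\mu|^2),
$$
where $N_0$ is linear.
\item For all real $(k,\mu)$ near the origin with $\mu>0$, we have $\omega\IM Q\le0$ (the retarded case); or for all such $(k,\mu)$ we have $\IM Q\le0$ (the Feynman case).
\end{enumerate}
Then for each $m>0$,
$$
V^{-1}\eps^{-3}\,\cG(X/\eps,m\eps)\ \Rightarrow\ N_0(i\partial_t,-i\nabla,m)\,g,
$$
where $g=g^{\ret}$ in the retarded case and $g=g^F$ in the Feynman case.
\end{theorem}

\subsection{Open problems}

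Our methods use translation invariance and stay at a fixed distance from the light cone.

\begin{problem}
Multiply the arrows by the phases of a smooth external electromagnetic field. Does Theorem~\ref{th-ret} persist?
\end{problem}

\begin{problem}
Find an asymptotic formula for $A^F(e\to f)$ that is uniform up to the light cone (cf.~\cite{KDSU}).
\end{problem}

\section{Proofs}\label{sec-proofs}

In \S\ref{ssec-symbols} we compute the symbols of the two models and prove Theorem~\ref{th-exist}. In \S\ref{ssec-criterion} we prove Theorem~\ref{th-criterion}. These two parts are combined in \S\ref{ssec-limits}. Subsection~\ref{ssec-nogo} is independent of the others. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Fourier integrals (Theorem~\ref{th-exist})}\label{ssec-symbols}

Here we measure positions in units of $\eps$ and put $\mu:=m\eps$. Denote
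$$
\cC:=\frac13\sum_{j=1}^3\cos hp_j,\qquad \cS:=\frac13\sum_{j=1}^3\sigma_j\sin hp_j,\qquad \rho:=\cC^2+\cS^2.
$$
The matrix $\cS^2=\frac19\sum_j\sin^2hp_j$ is scalar, and we treat it as a number. Since $u_{\pm\mathbf e_j}u_{\pm\mathbf e_j}^*=(1\pm\sigma_j)/2$, we have
\begin{equation}\label{eq-average}
\frac13\sum_a u_au_a^*\,e^{-ih\eta\,a\cdot p}=\cC-i\eta\,\cS.
\end{equation}

\begin{lemma}\label{l-rho}
For real $p$ we have $\rho\le1$, and $\rho=1$ implies $\cC=\pm1$. A real $k$ lies in $\LL_h^*$ if and only if $\cos\omega=\cC=\pm1$.
\end{lemma}

\begin{proof}
We have $9\rho=3+2\sum_{j<l}\cos hp_j\cos hp_l$, which gives the first assertion. Further, $k\in\LL_h^*$ means $e^{i(\pm\omega\pm hp_j)}=1$ for all $j$ and all signs. This says that $\omega,hp_1,hp_2,hp_3$ are all $0$ or all $\pi$ modulo $2\pi$.
\end{proof}

In both models the weight will be written as $w(e,f)=L_fMR_e$. Here $M$ is an invertible $4\times4$ matrix, and the row $L_f$ and the column $R_e$ depend only on the moves. To such a factorization we assign the symbol
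\begin{equation}\label{eq-symbol}
\cD:=M^{-1}-\Theta,\qquad \Theta:=\sum_{\text{moves }e}R_eL_e\,e^{i\tau\omega-ih\eta\,a\cdot p}.
\end{equation}

\begin{lemma}[Symbol of checkers]\label{l-ret}
Put $z:=\cos\omega+\frac{ih}3\sin\omega$ and $\nu:=h\mu/3$. The symbol
\begin{equation}\label{eq-Dret}
\cD=1-z\cC+i\,(\nu\beta+z\,\sigma_3\otimes\cS)
\end{equation}
satisfies condition~1 of Theorem~\ref{th-criterion}. The series in Definition~\ref{def-checkers} converges. If $e$ ends at $0$ and $f$ starts at $X$, then
$$
A^{\ret}(e\to f)=\delta_{ef}+\tfrac{3+h\tau'}{18}\,\psi_f^*\,\cG(X,\mu)\,\psi_e.
$$
\end{lemma}

\begin{proof}
Take $R_e:=\psi_e$, $L_f:=\frac{3+h\tau'}{18}\psi_f^*$, and $M:=(1+i\nu\beta)^{-1}=(1-i\nu\beta)/(1+\nu^2)$. Then $w^{\ret}(e,f)=L_fMR_e$. By~\eqref{eq-average} we have $\Theta=z(\cC-i\sigma_3\otimes\cS)$, so~\eqref{eq-symbol} becomes~\eqref{eq-Dret}.

The sum over paths with $n$ edges between $e$ and $f$ is the Fourier coefficient of $L_fM(\Theta M)^nR_e$ at $X$. For real $k$ we have $\|\Theta\|=|z|\sqrt\rho\le1$, and $\|M\|<1$ for $\mu>0$. Hence $\sum_{n\ge0}M(\Theta M)^n$ converges uniformly to $\cD^{-1}$. The path of one edge contributes $\delta_{ef}$.

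For $\mu=0$, the matrix $\cD=1-\Theta$ can be singular only if $\rho=1$. In that case $\cC=\pm1$ and $\cS=0$, and singularity means $z\cC=1$. Thus $\cos\omega=\cC$ and $k\in\LL_h^*$.
\end{proof}

For anticheckers we take $h=1$ and put
$$
r:=\frac{5-3i}2,\qquad r':=\frac{3-5i}2,\qquad W:=1-\cC\cos\omega .
$$
Note that $r^2-r'^2=8$.

\begin{lemma}[Symbol of anticheckers]\label{l-F}
We have $w^F(e,f)=L_fMR_e$ with $R_e:=\xi_e$, $L_f:=\zeta_f/12$, and $M:=1/(r+\mu)$. The symbol is
\begin{equation}\label{eq-DF}
\cD=\mu+rW-\Xi,\qquad\text{where }\ \Xi:=\cC\sin\omega\;\beta+3i\cos\omega\;\sigma_2\otimes\cS+r'\sin\omega\;\sigma_3\otimes\cS.
\end{equation}
It satisfies $\cD\,(\mu+rW+\Xi)=Q\cdot1$, where
\begin{equation}\label{eq-QF}
\begin{aligned}
Q&=\mu^2+9\cS^2-\rho\sin^2\omega+2\mu rW+r^2Y,\\
Y&:=W^2-\cS^2\sin^2\omega=(\cos\omega-\cC)^2+(1-\rho)\sin^2\omega.
\end{aligned}
\end{equation}
For real $k$ and $\mu\ge0$ we have $\IM Q\le0$, and condition~1 of Theorem~\ref{th-criterion} holds.
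\end{lemma}

\begin{proof}
Consider the matrix
$$
Z:=\binom{1+i}{1}(-4i,\ 1+i)=\begin{pmatrix}4-4i&2i\\-4i&1+i\end{pmatrix}=r-i\sigma_1-3\sigma_2+r'\sigma_3.
$$
Then $\zeta_f\xi_e=u_{a'}^*u_a\operatorname{tr}(\gamma_f^{-1}\gamma_eZ)$. In the four cases of Definition~\ref{def-anti}, the matrix $\gamma_f^{-1}\gamma_e$ equals $1$, $\sigma_1$, $\eta\sigma_2$, $i\eta\sigma_3$ respectively. The traces are $5-3i$, $-2i$, $-6\eta$, $(5+3i)\eta$. This proves the factorization. Next,
$$
R_eL_e=\tfrac14\gamma_eZ\gamma_e^{-1}\otimes\tfrac13u_au_a^*,\qquad \gamma_eZ\gamma_e^{-1}=r-i\tau\sigma_1-3\eta\sigma_2+r'\tau\eta\,\sigma_3.
$$
Summing over $a$ by~\eqref{eq-average}, and then over $\tau$ and $\eta$, we get $\Theta=r\cC\cos\omega+\Xi$. This is~\eqref{eq-DF}.

The three terms of $\Xi$ anticommute, so
$$\Xi^2=\cC^2\sin^2\omega-9\cS^2\cos^2\omega+r'^2\cS^2\sin^2\omega.$$
Substituting $r'^2=r^2-8$ into $Q=(\mu+rW)^2-\Xi^2$ gives~\eqref{eq-QF}. The two expressions for $Y$ agree because $W^2=(\cos\omega-\cC)^2+(1-\cC^2)\sin^2\omega$.

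For real $k$ we have $W\ge0$ and $Y\ge0$. Therefore
$$
\IM Q=-3\mu W-\tfrac{15}2Y\le0.
$$
If $Y=0$, then $\cos\omega=\cC$, and either $\sin\omega=0$ or $\rho=1$. In both cases $k\in\LL_1^*$ by Lemma~\ref{l-rho}. Thus $\IM Q<0$ for $k\notin\LL_1^*$, whereas $Q=\mu^2$ for $k\in\LL_1^*$.
\end{proof}

The following argument is the loop expansion of \cite{SU24}, applied to our graph.

\begin{proof}[Proof of Theorem~\ref{th-exist}]
Work on the torus or on the infinite lattice. Let $U$ be the operator on $\ell^2$-functions of edges with $U_{fe}:=w^F(e,f)$ for nodes $(e,f)$, and $U_{fe}:=0$ otherwise. Define operators between functions of edges and $\mathbb{C}^4$-valued functions of points by
$$
(\mathsf RA)(X):=\sum_{e\text{ ends at }X}R_eA(e),\qquad (\mathsf L\Psi)(f):=L_f\Psi(\text{start of }f).
$$
Then $U=\mathsf LM\mathsf R$, and $\mathsf D:=M^{-1}-\mathsf R\mathsf L$ is the convolution with symbol~\eqref{eq-DF}. By Lemma~\ref{l-F} and the Fourier transform, $\mathsf D$ has a bounded inverse. Multiplying out, we see that
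\begin{equation}\label{eq-inverse}
(1-U)^{-1}=1+\mathsf L\mathsf D^{-1}\mathsf R.
\end{equation}

On the torus, expand $\det(1-U)$ over permutations of edges. The diagonal of $U$ vanishes. A cycle of length $n$ contributes $(-1)^{n-1}(-1)^n=-1$ times the product of its weights. Hence $\det(1-U)$ is the denominator in~\eqref{eq-ratio}, and it is nonzero by~\eqref{eq-inverse}.

Now add a variable $y$ to the entry $U_{ef}$, that is, add a link of weight $y$ from $f$ to $e$. The derivative of the determinant at $y=0$ equals $-\det(1-U)\,((1-U)^{-1})_{fe}$. On the other hand, a cycle through the new link is the same as a path from $e$ to $f$ without repeated edges. So the derivative is also minus the numerator in~\eqref{eq-ratio}. Thus the ratio equals $((1-U)^{-1})_{fe}$.

The kernel of $\mathsf D^{-1}$ on the torus is a Riemann sum for the integral~\eqref{eq-green}, whose integrand is continuous. Hence the limit exists and is the entry of $(1-U)^{-1}$ on the infinite lattice. This proves the theorem.
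\end{proof}

In particular, if $e$ ends at $0$ and $f$ starts at $X$, then~\eqref{eq-inverse} gives
\begin{equation}\label{eq-AF}
A^F(e\to f)=\delta_{ef}+\tfrac1{12}\,\zeta_f\,\cG(X,\mu)\,\xi_e.
\end{equation}

\subsection{The consistency criterion (Theorem~\ref{th-criterion})}\label{ssec-criterion}

As in \cite{SU24}, we compare the lattice and the continuum Fourier integrals. In four dimensions the continuum integral diverges, so we first push both contours into the complex domain. Shifting a contour along a vector field is a classical device for hyperbolic equations \cite{ABG}. Here one shift must work for all small $\eps$. The plan is:
\begin{description}
\item[Step 1:] find a shift that makes the exponential small and avoids the poles;
\item[Step 2:] shift the continuum integral;
\item[Step 3:] shift the lattice integral;
\item[Step 4:] compare the integrands.
\end{description}

Replacing $\eps$ and $X$ by $m\eps$ and $mX$, we may assume that $m=1$. Put
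$$
\Lambda(k):=\sqrt{1+|k|^2},\qquad q_0(k):=1+\langle k,k\rangle,\qquad F_0(k):=N_0(k,1)/q_0(k).
$$
Let $\varsigma:=\operatorname{sgn}\omega$ in the retarded case and $\varsigma:=1$ in the Feynman case. Let $J:=\operatorname{diag}(-1,1,1,1)$, so that $\langle Jk,X\rangle=k\cdot X$.

Fix a point $X_0$ off the light cone. By compactness, it suffices to prove (a) in a neighborhood of $X_0$. Put
$$
c_0:=\frac{|\langle X_0,X_0\rangle|}{4|X_0|^2}\in\Big(0,\frac14\Big],\qquad \Sigma:=\{k\in\R^4:|q_0(k)|\le c_0\Lambda^2\}.
$$
Since $q_0=\Lambda^2-2\omega^2$, we have $|\omega|\ge\Lambda/2$ on $\Sigma$.

\medskip\noindent\textbf{Step 1} consists of two lemmas.

\begin{lemma}\label{l-field}
There are a smooth map $v\colon\R^4\to\R^4$ and a neighborhood $\mathcal U$ of $X_0$ such that
\begin{itemize}
\item[(i)] $|v|\le C\Lambda$ and $|\nabla v|\le C$;
\item[(ii)] $\langle v(k),X\rangle\ge c\Lambda-C$ for all $k\in\R^4$ and $X\in\mathcal U$;
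\item[(iii)] $\varsigma\langle k,v(k)\rangle\le-c\Lambda^2$ for $k\in\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $[-c_0,c_0]$ and to $0$ outside $(-2c_0,2c_0)$. Put
$$
y(k):=J\left(X_0-\chi\Big(\frac{q_0}{\Lambda^2}\Big)\frac{X_0\cdot k}{|k|^2}\,k\right).
$$
The factor $\chi$ vanishes near $k=0$. Thus $y$ is smooth, $|y|\le C$, and $|\nabla y|\le C/\Lambda$. On $\Sigma$ we have $\langle k,y\rangle=0$. Also
$$
\langle y,X_0\rangle=|X_0|^2-\chi\cdot(X_0\cdot k)^2/|k|^2.
$$
If $|k|$ is large and $\chi\ne0$, then $k$ lies in the closed cone $|\langle k,k\rangle|\le3c_0|k|^2$. This cone does not contain $\pm X_0$, so $\langle y,X_0\rangle\ge c$ for all large $|k|$.

Let $y':=(\Lambda,0,0,0)$ in the retarded case and $y':=-Jk$ in the Feynman case. Then $|y'|\le\Lambda$. On $\Sigma$, the number $\varsigma\langle k,y'\rangle$ equals $-\Lambda|\omega|$ or $-|k|^2$, so it is at most $-\Lambda^2/4$. Now $v:=\Lambda y+\theta y'$ satisfies (i) and (iii) for each fixed $\theta>0$. It satisfies (ii) if $\theta$ and $\mathcal U$ are small enough.
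\end{proof}

\begin{lemma}\label{l-poles}
There are $\kappa,\lambda_0,c>0$ with the following property. Let $k\in\R^4$. Let $q$ be holomorphic in the complex ball of radius $\Lambda=\Lambda(k)$ centered at $k$, with $|q-q_0|\le\kappa\Lambda^2$ there. If $k\in\Sigma$, assume also that $\varsigma\IM q(k)\le0$. Then for $0\le\lambda\le\lambda_0$,
$$
|q(k+i\lambda v(k))|\ge\begin{cases}c\Lambda^2,&\text{if }k\notin\Sigma,\\ |\IM q(k)|+c\lambda\Lambda^2,&\text{if }k\in\Sigma.\end{cases}
$$
\end{lemma}

\begin{proof}
Take $\kappa\le1$, and $\lambda_0$ so small that $\lambda_0|v|\le\Lambda/2$. By the Cauchy estimates, in the ball of radius $\Lambda/2$ we have $\nabla q=\nabla q_0+O(\kappa\Lambda)$, and the second derivatives of $q$ are $O(1)$. Hence
$$
q(k+i\lambda v)=q(k)+2i\lambda\langle k,v\rangle+O\big(\lambda(\kappa+\lambda)\Lambda^2\big).
$$
For $k\notin\Sigma$, the modulus is at least $(c_0-\kappa-C\lambda)\Lambda^2$. For $k\in\Sigma$, Lemma~\ref{l-field}(iii) gives
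$$
\varsigma\IM q(k+i\lambda v)\le-|\IM q(k)|-\lambda\big(c-C(\kappa+\lambda)\big)\Lambda^2.
$$
It remains to take $\kappa$ and $\lambda_0$ small.
\end{proof}

We use the Stokes theorem in the following form. A holomorphic $4$-form on $\mathbb{C}^4$ is closed. So its integral over the contour $\{k+i\lambda v(k)\}$ does not depend on $\lambda\in[0,\lambda_0]$, provided that it is holomorphic near all these contours and decays on them faster than any power of $|k|$, uniformly in $\lambda$. If the form and the field are periodic, the same holds for the integral over a period, and no decay is needed. All our fields have bounded gradients, so the Jacobians $\det(1+i\lambda\nabla v)$ are bounded. Denote $\Gamma:=\{k+i\lambda_0v(k):k\in\R^4\}$. The number $\lambda_0$ will be decreased once more in Step~3, which does not affect Step~2.

\medskip\noindent\textbf{Step 2.} We claim that for $X\in\mathcal U$,
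\begin{equation}\label{eq-cont}
\big(N_0(i\partial_t,-i\nabla,1)g\big)(X)=\frac1{(2\pi)^4}\int_\Gamma e^{i\langle z,X\rangle}F_0(z)\,dz .
\end{equation}
The integral converges absolutely and uniformly: on $\Gamma$ we have $|q_0|\ge c\Lambda^2$ by Lemma~\ref{l-poles}, and
\begin{equation}\label{eq-decay}
|e^{i\langle z,X\rangle}|=e^{-\lambda_0\langle v(k),X\rangle}\le Ce^{-c\Lambda}
\end{equation}
by Lemma~\ref{l-field}(ii).

Take $\varphi\in C_c^\infty(\mathcal U)$ and put $\Phi(z):=\int\varphi(X)e^{i\langle z,X\rangle}dX$. Let $q^\delta$ be the appropriate denominator in~\eqref{eq-g}. The left side of~\eqref{eq-cont}, paired with $\varphi$, is the limit of $(2\pi)^{-4}\int_{\R^4}\Phi N_0/q^\delta$ as $\delta\searrow0$. For small $\delta$, Lemma~\ref{l-poles} applies to $q^\delta$ at every $k$, and $|\IM q^\delta|\ge\delta/2$ on $\Sigma$. So $|q^\delta|\ge c\delta$ on all the contours $\{k+i\lambda v\}$. By Lemma~\ref{l-field}(ii) and integration by parts, $\Phi=O(\Lambda^{-n})$ on them for each $n$. Thus we may shift the contour to $\Gamma$. There $|q^\delta|\ge c\Lambda^2$ uniformly in $\delta$, and dominated convergence gives~\eqref{eq-cont}.

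\medskip\noindent\textbf{Step 3.} Put
$$
F_\eps(k):=\eps\,\cD(\eps k,\eps)^{-1},\qquad q_\eps(k):=\eps^{-2}Q(\eps k,\eps),\qquad N_\eps(k):=\eps^{-1}N(\eps k,\eps).
$$
Then for $X\in\eps\LL$,
\begin{equation}\label{eq-latt}
V^{-1}\eps^{-3}\cG(X/\eps,\eps)=\frac1{(2\pi)^4}\int_{\R^4/\eps^{-1}\LL^*}e^{i\langle k,X\rangle}F_\eps(k)\,dk.
\end{equation}
Let $b>0$ be small, $\eps\le b$, and $|\eps k|\le b$. By condition~2, in the complex ball of radius $\Lambda(k)$ centered at $k$ we have
\begin{equation}\label{eq-close}
q_\eps-q_0=O(\eps\Lambda^3),\qquad N_\eps-N_0(\cdot,1)=O(\eps\Lambda^2),
\end{equation}
with constants independent of $b$. Also $F_\eps=N_\eps/q_\eps$ wherever $q_\eps\ne0$. Since $\eps\Lambda\le2b$, we can fix $b$ so small that Lemma~\ref{l-poles} applies to $q_\eps$ at all such $k$; its sign assumption is condition~3. We also require that the ball of radius $b$ embeds in $\R^4/\LL^*$.

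Call the ball $|\eps k|\le b/2$ the \emph{inner zone}, and the rest of the torus $\R^4/\eps^{-1}\LL^*$ the \emph{outer zone}. Take a smooth $\chi_1\colon\R^4\to[0,1]$ equal to $1$ for $|k|\le b/2$ and supported in $|k|<b$. Define a field on the torus by
$$
v_\eps(k):=\chi_1(\eps k)\,v(k)+(1-\chi_1(\eps k))\,\eps^{-1}JX_0
$$
for $|\eps k|\le b$, and by $v_\eps:=\eps^{-1}JX_0$ elsewhere. Then $|v_\eps|\le C/\eps$ and $|\nabla v_\eps|\le C$. Shrink $\mathcal U$ so that $X_0\cdot X\ge c$ on it. For small $\eps$ and $X\in\mathcal U$, we then have
\begin{equation}\label{eq-outer}
\langle v_\eps,X\rangle\ge c/\eps\quad\text{in the outer zone.}
\end{equation}

By condition~1 and compactness, $\cD^{-1}$ is bounded in a fixed complex neighborhood of the set of points $(\eps k,0)$ with $k$ in the outer zone. Decrease $\lambda_0$ accordingly, independently of $\eps$. Then $F_\eps$ is holomorphic and $O(\eps)$ at the points $k+i\lambda v_\eps(k)$, for $k$ in the outer zone, $0\le\lambda\le\lambda_0$, and small $\eps$. In the inner zone, $F_\eps$ is holomorphic at these points by condition~1 for $\lambda=0$, and by Lemma~\ref{l-poles} for $\lambda>0$. Hence we may shift the contour in~\eqref{eq-latt} to $\{k+i\lambda_0v_\eps(k)\}$.

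\medskip\noindent\textbf{Step 4.} Over the inner zone the two shifted contours coincide. There $|q_\eps|,|q_0|\ge c\Lambda^2$, and~\eqref{eq-close} gives
\begin{equation}\label{eq-diff}
F_\eps-F_0=\frac{N_\eps-N_0}{q_\eps}+\frac{N_0\,(q_0-q_\eps)}{q_\eps q_0}=O(\eps).
\end{equation}
By~\eqref{eq-decay}, the inner zone contributes $O(\eps)$ to the difference of~\eqref{eq-latt} and~\eqref{eq-cont}. The remaining parts of both integrals are $O(e^{-c/\eps})$ by~\eqref{eq-outer} and~\eqref{eq-decay}. This proves (a).

\medskip\noindent\textbf{Condition (b).} Now let $\varphi\in C_c^\infty(\R^4)$ be arbitrary, and define $\Phi$ as before. By the Poisson summation formula, the left side of (b) for the function~\eqref{eq-latt} equals $(2\pi)^{-4}\int_{\R^4}\Phi F_\eps$. Repeat Steps~2 and~3 with bounded fields: $v/\Lambda$ in the continuum, and the periodic extension of $\chi_1(\eps k)v/\Lambda$ on the lattice. All contours now lie in a fixed strip, where $\Phi=O(\Lambda^{-n})$ for each $n$. So Lemma~\ref{l-field}(ii) is not needed.

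Apply Lemma~\ref{l-poles} with $\lambda/\Lambda(k)$ in place of $\lambda$. It shows that the shifts are legitimate. It also shows that on the final contours $|q_0|,|q^\delta|\ge c\Lambda$ everywhere, and $|q_\eps|\ge c\Lambda$ in the inner zone. Consequently, $F_0$ and the periodic function $F_\eps$ are $O(1)$ on their entire contours. For $|\eps k|\le b/2$, the identity in~\eqref{eq-diff} gives $F_\eps-F_0=O(\eps\Lambda^2)$, and this region contributes $O(\eps)$. The region $|\eps k|>b/2$ contributes $O(\eps)$ by the decay of $\Phi$. Theorem~\ref{th-criterion} is proved.\qed

\subsection{Continuum limits (Theorems~\ref{th-ret} and~\ref{th-F})}\label{ssec-limits}

In Lemma~\ref{l-ret} and in~\eqref{eq-AF}, the term $\delta_{ef}$ is supported at one point at a distance $O(\eps)$ from the origin. After normalization, it does not affect (a) and contributes $O(\eps)$ to (b). So it remains to check conditions~2 and~3 of Theorem~\ref{th-criterion}.

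\begin{proof}[Proof of Theorem~\ref{th-ret}]
Since $\beta$ anticommutes with $\sigma_3\otimes\cS$, symbol~\eqref{eq-Dret} satisfies $\cD N=Q\cdot1$ for
\begin{align*}
N&:=\frac9{h^2z}\big(1-z\cC-i(\nu\beta+z\,\sigma_3\otimes\cS)\big),\\
Q&:=\frac9{h^2z}\big((1-z\cC)^2+\nu^2+z^2\cS^2\big)=\frac9{h^2}\Big(\frac{1+\nu^2}{z}-2\cC+z\rho\Big).
\end{align*}
Up to terms of second order, $1-z\cC=-ih\omega/3$ and $\cS=h\,\sigma\cdot p/3$. Hence condition~2 holds with $N_0=-\frac{3i}h(\omega+\alpha\cdot p+\mu\beta)$. For small real $k$ and $\mu$,
$$
\IM Q=-\frac3h\Big(\frac{1+\nu^2}{|z|^2}-\rho\Big)\sin\omega.
$$
The bracket is nonnegative because $|z|\le1$ and $\rho\le1$. So we are in the retarded case. Since $N_0(i\partial_t,-i\nabla,m)g^{\ret}=\frac3hG^{\ret}$ and $V=2h^3$, we get $\eps^{-3}\cG\Rightarrow6h^2G^{\ret}$. Now apply Lemma~\ref{l-ret}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-F}]
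Take $N:=\mu+rW+\Xi$, and $Q$ from~\eqref{eq-QF}. We have $W=O(|k|^2)$ and $Y=O(|k|^4)$. Hence condition~2 holds with
$$
N_0=\mu+\omega\beta+i\sigma_2\otimes(\sigma\cdot p)=(\omega+\alpha\cdot p+\mu\beta)\beta.
$$
By Lemma~\ref{l-F} we are in the Feynman case. Since $N_0(i\partial_t,-i\nabla,m)g^F=iG^F\beta$ and $V=2$, we get $\eps^{-3}\cG\Rightarrow2iG^F\beta$. Now apply~\eqref{eq-AF}.
\end{proof}

\subsection{Unitary walks (Theorem~\ref{th-nogo})}\label{ssec-nogo}

We first find a wave whose group velocity is not the speed of light. Then we follow a wave packet, in the spirit of the weak limit theorem of \cite{GJS}.

Let $d$ be the largest number of distinct eigenvalues of $U_0(p)$, and let $\Omega$ be the set of $p$ where it is attained. This is the set where the trigonometric polynomial $\det(\operatorname{tr}U_0(p)^{j+l})_{j,l=0}^{d-1}$ is nonzero. Thus $\Omega$ is open and has full measure. Near each point of $\Omega$, the eigenvalues have constant multiplicities and can be written as $e^{-iE(p)}$ with real-analytic $E$.

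\begin{lemma}\label{l-velocity}
For some $p_*\in\Omega$ and some such $E$ we have $|\nabla E(p_*)|\ne1$.
\end{lemma}

\begin{proof}
Assume the contrary. Differentiating $|\nabla E|^2=1$, we see that $\nabla E$ is constant along its own integral curves. Hence $E(p+sv)=E(p)+s$ for $v:=\nabla E(p)$ and small $s$. Write the characteristic polynomial as a finite sum
$$\det(\lambda-U_0(p))=\sum c_{l,y}\lambda^le^{-ip\cdot y}$$
with nonzero coefficients. Substituting the eigenvalue at $p+sv$, we get
$$
\sum c_{l,y}\,e^{-ilE(p)-ip\cdot y}\,e^{-is(l+v\cdot y)}=0\qquad\text{for all small }s.
$$
Exponentials with distinct frequencies are linearly independent. Therefore $l+v\cdot y=l'+v\cdot y'$ for two distinct pairs $(l,y)$ and $(l',y')$ in the sum, and necessarily $y\ne y'$. So all the vectors $\nabla E$ lie in a fixed finite union of planes. Choose a unit vector $v_0$ outside this union. By compactness, there is $\theta<1$ such that $v_0\cdot\nabla E\le\theta$ for all branches $E$ at all points of $\Omega$.

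For small $p$, let $E_+(p)$ be the largest of the small numbers $E$ for which $e^{-iE}$ is an eigenvalue of $U_0(p)$. By assumption, $E_+(p)=|p|+o(|p|)$. The function $E_+$ is Lipschitz, by the Hoffman--Wielandt inequality for the eigenvalues of normal matrices. Locally on $\Omega$ it is one of the branches. Thus $v_0\cdot\nabla E_+\le\theta$ almost everywhere. Integrating along almost all lines parallel to $v_0$ and using continuity, we get $E_+(sv_0)\le\theta s$ for small $s>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-nogo}]
Take $p_*$ and $E$ from Lemma~\ref{l-velocity}, and put $v_*:=\nabla E(p_*)$. Choose $\varrho>0$ such that the closed ball $B$ of radius $5\varrho$ centered at $v_*$ misses the unit sphere. Choose a small ball $\mathcal O$ centered at $p_*$, with closure in $\Omega$, on which $|\nabla E-v_*|\le\varrho$.

Put $\mu:=mt/n$. For large $n$ and $p\in\mathcal O$, let $P_\mu(p)$ be the orthogonal projection onto the eigenspaces of $U_\mu(p)$ with eigenvalues close to $e^{-iE(p)}$. It is a contour integral of the resolvent. So $P_\mu-P_0=O(\mu)$, together with each derivative in $p$. The matrix $\widetilde U_\mu:=e^{iE}U_\mu P_\mu+1-P_\mu$ is unitary, and $\widetilde U_0=1$. Hence $\nabla\widetilde U_\mu=O(\mu)$, and by unitarity
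$$\nabla(\widetilde U_\mu^{\,n})=O(n\mu)=O(1).$$

Fix $\chi\in C_c^\infty(\mathcal O)$ and a vector $u$ with $\chi(p_*)P_0(p_*)u\ne0$. Define functions $\psi_0,\psi_n$ on $\mathbb M$ by their Fourier series $\hat\psi(p)=\sum_y\psi(y)e^{-ip\cdot y}$:
$$
\hat\psi_0:=\chi P_\mu u,\qquad \hat\psi_n:=U_\mu^n\hat\psi_0=e^{-inE}\,\widetilde U_\mu^{\,n}\hat\psi_0.
$$
Uniformly in large $n$, the function $\psi_0$ decays faster than any power of $|y|$, and $\|\psi_n\|_2=\|\psi_0\|_2\ge c$. Multiplication by $y$ corresponds to $i\nabla$, and
$$(i\nabla-nv_*)\hat\psi_n=n(\nabla E-v_*)\hat\psi_n+O(1).$$
Thus $\big\||y-nv_*|\,\psi_n\big\|_2\le2\varrho n\|\psi_0\|_2$ for large $n$. By the Chebyshev inequality, the restriction of $\psi_n$ to the ball $|y-nv_*|\le4\varrho n$ has norm at least $\|\psi_0\|_2/2$.

On the other hand, $\psi_n=K_n*\psi_0$, and $\|K_n\|_2=O(1)$ by unitarity. Split $\psi_0$ into the parts supported in $|y|\le\varrho n$ and in $|y|>\varrho n$. The Young inequality gives
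$$
\tfrac12\|\psi_0\|_2\le\|K_n\|_{\ell^2(\mathbb M\cap nB)}\|\psi_0\|_1+o(1).
$$
So $\|K_n\|_{\ell^2(\mathbb M\cap nB)}\ge c$. The set $\mathbb M\cap nB$ has $O(n^3)$ points, hence $\|K_n(y)\|\ge cn^{-3/2}$ at one of them.
\end{proof}

\begin{remark}
Lemma~\ref{l-velocity} fails in one space dimension, where the unit sphere is a finite set. This is why Feynman's planar model can be both unitary and pointwise convergent.
\end{remark}

\appendix
\section{The tetrahedral model}\label{app}

The model of \cite{FJ} has undamped waves with large momenta, so Theorem~\ref{th-criterion} does not apply to it. Instead we solve it exactly by the Laplace transform. The same device underlies positivity results for the Friedrichs--Lewy discretization of the wave equation \cite{Sz,SS}.

Let $\mathbf n_1,\dots,\mathbf n_4$ be the unit vectors pointing to the vertices of a regular tetrahedron. Put $v_j:=(1,3\mathbf n_j)$ and $\Pi_j:=(1+\alpha\cdot\mathbf n_j)/4$. Up to the sign convention for the mass, the Dirac equation of \cite[\S7.1]{FJ} on the tetrahedral lattice is
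$$\Psi(X)=\sum_j\Pi_j(1-im\eps\beta)\Psi(X-\eps v_j).$$
For $X=(t,x)=\eps\sum_jn_jv_j$ with integers $n_j\ge0$, its propagator $K(X)$ is the sum of all products of the matrices $\Pi_j(1-im\eps\beta)$ in which the $j$-th matrix occurs $n_j$ times. At the other lattice points $K(X):=0$.

Write points of $\R^4$ as $Y=\sum_jy_jv_j$. Then $y_j=(t_Y+\mathbf n_j\cdot x_Y)/4$ and $dY=48\sqrt3\,dy$. In particular, the closed future light cone, which contains the support of $G^{\ret}$, lies in the orthant $y_j\ge0$. Put $\pi_n(u):=e^{-u}u^n/n!$ for $n\ge0$, and $\pi_n:=0$ for $n<0$.

\begin{proposition}[Exact solution and continuum limit]
For $X=\eps\sum_jn_jv_j$ with integers $n_j$, we have
\begin{equation}\label{eq-FJ}
K(X)=(1+m^2\eps^2)^{t/\eps}\,(1+im\eps\beta)\,\frac1\eps\int G^{\ret}(Y)\prod_{j=1}^4\pi_{n_j}(y_j/\eps)\,dY.
\end{equation}
Moreover, $\eps^{-3}K(X)=48\sqrt3\,G^{\ret}(X)+O(\eps)$ uniformly on each compact set disjoint from the light cone.
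\end{proposition}

\begin{proof}
If some $n_j<0$, then all the expressions vanish, so assume that $n_j\ge0$. Put $\mu:=m\eps$. We have $\sum_j\Pi_j=1$ and $\sum_j\Pi_j\partial_{y_j}=\partial_t+\alpha\cdot\nabla$. Summing a geometric series, we see that $K(X)$ is $(1+\mu^2)^{t/\eps}(1+i\mu\beta)$ times the coefficient of $\prod_jz_j^{n_j}$ in
$$\Big(\sum_j(1-z_j)\Pi_j+i\mu\beta\Big)^{-1}.$$
The Laplace transform of the Dirac equation gives
$$
\int G^{\ret}(Y)\,e^{-\sum_js_jy_j}\,dY=\Big(\sum_js_j\Pi_j+im\beta\Big)^{-1}\qquad\text{for }\operatorname{Re}s_j>0.
$$
Substituting $s_j=(1-z_j)/\eps$ and expanding in $z_j$, we get~\eqref{eq-FJ}.

On the orthant, the product in~\eqref{eq-FJ} is $48\sqrt3\,\eps^4$ times the density of the random point $\mathbf Y:=\eps\sum_j\Gamma_jv_j$. Here the $\Gamma_j$ are independent, and $\Gamma_j$ is a sum of $n_j+1$ independent standard exponential variables. For bounded $X$ we therefore have
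$$
\mathbb E\mathbf Y=X+O(\eps),\qquad \mathbb E|\mathbf Y-X|^2=O(\eps),\qquad \mathbb E|\mathbf Y-X|^8=O(\eps^4).
$$
Take a smooth cutoff $\chi$ equal to $1$ on a ball of fixed radius $\varrho$ centered at $X$, and supported away from the cone. Split $G^{\ret}=\chi G^{\ret}+(1-\chi)G^{\ret}$. By the Taylor formula, the first part contributes to $\eps^{-1}\int$ the amount
$$48\sqrt3\,\eps^3\,\mathbb E\,(\chi G^{\ret})(\mathbf Y)=48\sqrt3\,\eps^3\big(G^{\ret}(X)+O(\eps)\big).$$

For the second part, use the representation $G^{\ret}=(\partial_t-iH)(\partial_t^2-\Delta+m^2)f$. Here $f:=-\partial g^{\ret}/\partial(m^2)$ is the bounded function equal to $J_0(ms)/8\pi$ for $t>|x|$ and to $0$ elsewhere. Integrate by parts, using $\pi_n'=\pi_{n-1}-\pi_n$. We get finitely many integrals over $|Y-X|\ge\varrho$ of the same kind, with bounded functions in place of $G^{\ret}$, with the $n_j$ lowered by at most $3$, and with coefficients $O(\eps^{-3})$. By the eighth-moment bound, their total contribution is $O(\eps^{-1}\cdot\eps^{-3}\cdot\eps^4\cdot\eps^4)=O(\eps^4)$. Finally, the prefactor $(1+\mu^2)^{t/\eps}(1+i\mu\beta)$ equals $1+O(\eps)$.
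\end{proof}

\end{document}
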